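\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\title[Zariski decompositions for generalised threefolds]{Zariski decompositions for log canonical generalised pairs of dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rd}[1]{\lfloor #1\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
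\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $(X,B+M)$ be a projective lc generalised pair of dimension $3$ such that $K_X+B+M$ is pseudo-effective. We prove that on some birational model the positive part of its Nakayama--Zariski decomposition is nef. The nef part $M$ is arbitrary: it need not be rational, NQC or big. This answers a question of Birkar and Hu for projective threefolds, in a stronger form than was asked. We express the negative part as an integral of discrepancies along MMPs for the usual pair $(X,B)$, and show that the integrand takes finitely many values. The main step is a special termination theorem which is uniform over infinitely many MMPs.

As an application, an lc generalised pair of dimension $3$ has a minimal model whenever $K_X+B+M$ is numerically equivalent to an effective divisor, in particular whenever it is big.
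\end{abstract}

\maketitle

\noindent\textbf{Use of AI tools.} This paper, including its proofs, was produced by an AI system.

\tableofcontents

\section{Introduction}

The ground field is $\mathbb C$. Varieties are projective, and divisors have real coefficients unless we call them integral.

A divisor $L$ \emph{birationally has a weak Zariski decomposition} if its pull-back to some resolution is the sum of a nef divisor and an effective divisor. Birkar \cite{Bir12} showed that this condition can replace nonvanishing in the inductive construction of minimal models. A stronger requirement is that, on some resolution $\pi\colon W\to X$, Nakayama's positive part $P_\sigma(\pi^*L)$ is nef. We then say that $L$ \emph{birationally has a Zariski decomposition}. Every pseudo-effective divisor on a surface has both properties. In dimension three, Lesieutre \cite{Les14} found a pseudo-effective $\R$-divisor which has neither. Birkar and Hu asked whether adjoint divisors behave better. In the language of generalised pairs (g-pairs) of \cite{BZ16}, the projective case of their question reads as follows.

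\begin{ques}[{\cite[Section 3]{BH14}}]\label{ques}
Let $(X,B+M)$ be an lc g-pair with $K_X+B+M$ pseudo-effective. Does $K_X+B+M$ birationally have a weak Zariski decomposition?
\end{ques}

Much is known when the nef part is NQC, that is, a positive combination of nef Cartier divisors. In that setting the question is closely tied to the existence of minimal models \cite{HLi22,TX}, and flips terminate in dimension three \cite{CT23}. For rational $B$ and $M$, minimal models in all dimensions are constructed in \cite{OAI26}. For klt g-pairs one can also dispense with the NQC condition if $B+M$ or $K_X+B+M$ is big, even on K\"ahler varieties \cite{BZ16,DHY,HX26}.

These results do not reach a general nef part. There $K_X+B+M$ need not be numerically equivalent to an effective divisor, already on an abelian surface \cite{HLiu20}, and the coefficients which $M$ contributes to adjunction are not known to satisfy the DCC. Hu \cite{Hu25} constructs minimal models for several classes of such g-pairs, taking the existence of a birational Zariski decomposition as a hypothesis. We prove that in dimension three this hypothesis always holds.

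\begin{thm}[=Theorem \ref{thm-main}]\label{intro-main}
Let $(X,B+M)$ be an lc g-pair of dimension $3$ with $K_X+B+M$ pseudo-effective. Then there is a resolution $\pi\colon W\to X$ such that $P_\sigma(\pi^*(K_X+B+M))$ is nef. In particular, Question \ref{ques} has a positive answer in dimension $3$.
\end{thm}

\noindent\textbf{The shape of the decomposition.}
We do not prove that an MMP on $K_X+B+M$ terminates. Instead we assemble the positive part from several models. After elementary modifications, $(X,B)$ is log smooth, $M$ is nef on $X$, and $K_X+B+M$ has asymptotic multiplicity zero along each lc centre. We call such a g-pair \emph{prepared} (Definition \ref{defn-prepared}).

\begin{thm}[=Theorem \ref{thm-prepared}]\label{intro-prepared}
Let $(X,B+M)$ be a prepared g-pair of dimension $3$. There are finitely many steps $X=X_0\bir\cdots\bir X_k$ of an MMP on $K_X+B$ and numbers $c_j\geq0$ with sum $1$ such that, on a common resolution $q_j\colon W\to X_j$,
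$$
P_\sigma\bigl(q_0^*(K_X+B+M)\bigr)=q_0^*M+\sum_{j=0}^k c_j\,q_j^*(K_{X_j}+B_j),
$$
and this divisor is nef.
\end{thm}

To see where the formula comes from, fix an ample divisor $H$ and a prime divisor $E$ over $X$, and consider the convex function
$$
s\longmapsto\sigma_E\bigl(s(K_X+B)+M+\lambda H\bigr),\qquad 0\leq s\leq1.
$$
For $\lambda>0$ it is computed by an MMP on $K_X+B$ with scaling of the ample divisor $M+\lambda H$. Its break points depend on $M$, but its slopes are differences of log discrepancies of usual pairs. We show that the number of breaks stays bounded as $\lambda\to0$, and that each break is of a definite size for a suitable $E$. Convexity then forces the slopes to stabilise, for all $E$ at once.

\medskip
\noindent\textbf{The reduced boundary.}
Each $\lambda$ gives a different MMP, so termination of threefold flips is not enough. For klt pairs the necessary uniform bounds follow from the methods of Kawamata and Shokurov \cite{Kaw92,Sho96}. They depend on there being only finitely many divisors of log discrepancy less than one, which fails for lc pairs. Our main technical result compares the lc MMPs with MMPs for a single klt pair.

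\begin{thm}[Uniform special termination, =Theorem \ref{thm-uniform}]\label{intro-uniform}
Let $(X,B+M)$ be a prepared g-pair of dimension $3$. There is $\epsilon>0$ with the following property. If a sequence of steps of an MMP on $K_X+B$ is also an MMP on $K_X+B+M+\lambda H$ for some $\lambda>0$, then it is an MMP on $K_X+B-\epsilon\rd B$. The lengths of all these sequences are bounded, and so are the Cartier indices of integral divisors on their models.
\end{thm}

The preparation is essential. Without it, the above convex function may fail to be piecewise linear at $\lambda=0$, even for a plt threefold with $K_X+B+M$ big (Example \ref{exa}).

\medskip
\noindent\textbf{Applications.}
Combining Theorem \ref{intro-main} with \cite[Theorem 1.6]{Hu25}, we obtain minimal models under an effectivity assumption alone.

\begin{cor}[=Corollary \ref{cor-mm}]
Let $(X,B+M)$ be an lc g-pair of dimension $3$ with $K_X+B+M$ pseudo-effective. If one of $K_X+B+M$ and $M$ is numerically equivalent to an effective divisor, then $(X,B+M)$ has a minimal model.
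\end{cor}

It also follows that the non-nef locus of $K_X+B+M$ is Zariski closed (Corollary \ref{cor-closed}), in contrast to the example of \cite{Les14}.

\medskip
\noindent\textbf{Scope and related methods.}
We make no claim in dimension greater than three, or over a base of positive dimension. Section \ref{sec-klt} adapts known arguments, for which see also \cite{AHK07}; explicit bounds for the length of threefold MMPs are given in \cite{HLZ25}. Section \ref{sec-lc} refines Shokurov's special termination as presented in \cite{Fuj07}. Limits of asymptotic multiplicities along divisors of bounded discrepancy are used in \cite{OAI26} to bound Cartier indices. We use an elementary statement of that kind (Lemma \ref{lem-limit}), and no result of \cite{OAI26} is needed.

\section{Preliminaries}

We follow \cite{KM98}, except that $a(E,X,B)$ denotes the \emph{log} discrepancy. A pair is \emph{terminal} if all exceptional divisors have log discrepancy greater than one. For a normal surface $T$, we let $\rho(T)$ be the Picard number of a resolution minus the number of its exceptional curves. This is a positive integer, and a birational morphism lowers it by the number of contracted curves.

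\medskip
\noindent\textbf{Generalised pairs.}
A g-pair $(X,B+M)$ consists of a normal variety $X$, a divisor $B\geq0$, and the push-down $M$ of a nef divisor $M_W$ on a resolution $\pi\colon W\to X$, such that $K_X+B+M$ is $\R$-Cartier. One may replace $W$ by a higher model and $M_W$ by its pull-back. Write $K_W+B_W+M_W=\pi^*(K_X+B+M)$. The g-pair is \emph{lc} if the coefficients of $B_W$ are at most one for every such $W$. Minimal models of g-pairs are understood in the sense of Birkar--Shokurov, as in \cite[Section 2]{Hu25}.

\medskip
\noindent\textbf{Asymptotic multiplicities.}
Let $X$ be smooth, $H$ ample, and $E$ a prime divisor over $X$. For $L$ big, put $\sigma_E(L)=\inf\{\mult_EG\mid 0\leq G\equiv L\}$. For $L$ pseudo-effective, $\sigma_E(L)$ is the increasing limit of $\sigma_E(L+\lambda H)$ as $\lambda\downarrow0$. The function $\sigma_E$ is finite, homogeneous, convex and lower semicontinuous on the pseudo-effective cone. Hence it is continuous on the big cone and on every segment. It vanishes on nef classes and is compatible with birational pull-back, so it is also defined on normal varieties. The sum $N_\sigma(L)=\sum_{E\subset X}\sigma_E(L)E$ is finite, and $P_\sigma(L)=L-N_\sigma(L)$. See \cite[Chapter III]{Nak04} and \cite{ELMNP}.

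\begin{lem}\label{lem-sigma}
Let $L$ be a pseudo-effective divisor on a smooth variety $X$.
\begin{enumerate}
\item $L$ is nef if and only if $\sigma_E(L)=0$ for all $E$ over $X$.
\item If $L=q^*L'+F$, where $q\colon X\to Y$ is birational, $L'$ is pseudo-effective and $F\geq0$ is $q$-exceptional, then $\sigma_E(L)=\sigma_E(L')+\mult_EF$ for all $E$.
\item If $0\leq F\leq N_\sigma(L)$, then $L-F$ is pseudo-effective and $\sigma_E(L-F)=\sigma_E(L)-\mult_EF$ for all $E$.
\item If $D\subset X$ is a prime divisor with $\sigma_D(L)=0$ and $H$ is ample, then there is $0\leq G\equiv L+H$ with $D\not\subset\Supp G$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) see \cite[Section 2]{ELMNP}, and for (2) see \cite[Lemma 4.1]{BH14}. For (3), fix $0<\theta<1$. If $\lambda>0$ is small, every effective $G\equiv L+\lambda H$ contains $\theta F$, so
$$
\sigma_E(L-\theta F+\lambda H)=\sigma_E(L+\lambda H)-\theta\mult_EF.
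$$
Let $\lambda\to0$ and then $\theta\to1$. For (4), take $0\leq G'\equiv L+\frac12H$ with $\eta=\mult_DG'$ so small that $\eta D+\frac12H$ is ample. Add to $G'-\eta D$ a general effective representative of this ample class.
\end{proof}

We call $L$ \emph{decomposable} if there are a resolution $\pi\colon W\to X$ and a divisor $N$ on $W$ such that $\sigma_E(L)=\mult_EN$ for all $E$ over $W$. In that case $N=N_\sigma(\pi^*L)$, and $P_\sigma(\pi^*L)$ is nef by (3) and (1). The modifications in (2) and (3) do not affect decomposability.

\medskip
\noindent\textbf{Steps of an MMP.}
Let $(X,B)$ be a $\Q$-factorial dlt pair. In the rest of the paper, an \emph{MMP on $K_X+B$} is a finite sequence
$$
X=X_0\bir X_1\bir\cdots\bir X_k
$$
of flips and divisorial contractions, with no condition on the last model. We write $G_j$ for the transform on $X_j$ of a divisor $G$ on $X$. The step $X_j\bir X_{j+1}$ has an extremal ray $R_j$ and an exceptional locus $\Exc_j\subset X_j$. On a common resolution $q_j\colon W\to X_j$, put
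$$
F_j=q_j^*(K_{X_j}+B_j)-q_{j+1}^*(K_{X_{j+1}}+B_{j+1}).
$$
By the negativity lemma \cite[Lemma 3.39]{KM98}, $F_j$ is effective with support $q_j^{-1}(\Exc_j)$. Thus the log discrepancy of $E$ never decreases, and it increases exactly when the centre of $E$ lies in $\Exc_j$. The same lemma gives
\begin{equation}\label{eq-F}
F(G):=q_0^*G-q_k^*G_k=\sum_{j<k}\frac{G_j\cdot R_j}{(K_{X_j}+B_j)\cdot R_j}\,F_j
\end{equation}
for every divisor $G$ on $X$. The divisor $F(G)$ is $q_k$-exceptional and depends only on the numerical class of $G$. If $G\geq0$, then $q_0^*G\geq F(G)$.

\medskip
\noindent\textbf{Real coefficients.}
A curve $\Gamma$ in an extremal ray is \emph{minimal} if it has least degree among the curves in the ray. On a $\Q$-factorial klt threefold $Y$, the bound on lengths of extremal rays \cite{Kaw91} gives
\begin{equation}\label{eq-length}
(K_Y+B')\cdot\Gamma\geq-6\quad\text{for every lc pair $(Y,B')$ and every minimal $\Gamma$.}
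\end{equation}
Part (2) of the next lemma combines this with a rational decomposition of the boundary. This device goes back to Shokurov, and is used in the same way in \cite{BH14} and \cite[Lemma 3.8]{Hu25}.

\begin{lem}\label{lem-discrete}
Fix $b_1,\ldots,b_n\in[0,1]$ and a positive integer $I$. There are $\delta>0$ and a set $\Lambda\subset[0,\infty)$, finite in each bounded interval, with the following property. Let $Y$ be a klt threefold on which $IG$ is Cartier for every integral divisor $G$. Let $(Y,B_Y=\sum b_iG_i)$ be lc, where each $G_i$ is prime or zero. Then
\begin{enumerate}
\item all log discrepancies of $(Y,B_Y)$ belong to $\Lambda$;
\item $(K_Y+B_Y)\cdot\Gamma\leq-\delta$ for each minimal curve $\Gamma$ in a $(K_Y+B_Y)$-negative extremal ray.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite[Theorem 5.6]{HLS}, the vector $(b_i)$ is a convex combination, with weights $r_l>0$, of finitely many rational vectors $(b_i^l)$ such that $(Y,\sum b_i^lG_i)$ is lc whenever $(Y,\sum b_iG_i)$ is an lc threefold pair. These data do not depend on $Y$ or the $G_i$. Let $d$ be a common denominator of the $b_i^l$. Both $a(E,Y,B_Y)$ and $(K_Y+B_Y)\cdot\Gamma$ have the form $\sum r_ln_l/(dI)$ with $n_l\in\Z$. In the first case $n_l\geq0$, and in the second $n_l\geq-6dI$ by \eqref{eq-length}. Only finitely many such sums lie below a given bound.
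\end{proof}

\noindent\textbf{Echoes.}
Let $(X,\Delta)$ be a klt threefold pair. By \cite[Proposition 2.36]{KM98}, there is a log resolution $W\to X$ on which the components of the crepant boundary $\Delta_W$ with positive coefficient are disjoint. Let $D$ be such a component, with coefficient $d$, and let $\Gamma\subset D$ be a curve. Over the generic point of $\Gamma$, blow up $\Gamma$, and then repeatedly blow up the intersection of the last exceptional divisor with the transform of $D$. The $m$-th exceptional divisor is the monomial valuation with weight $m$ on an equation of $D$ and weight $1$ on the other parameter. For $m<1/(1-d)$ we call it the $m$-th \emph{echo} of $\Gamma$ (cf.\ \cite[Section 1]{AHK07}).

\begin{lem}\label{lem-echo}
If $E$ is exceptional over $W$ and $a(E,X,\Delta)<2$, then $E$ is an echo of a curve on some $D$ as above, and $a(E,X,\Delta)\geq2-d$.
\end{lem}
\begin{proof}
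The centre of $E$ must lie in some $D$, and
$$
a(E,X,\Delta)\geq a(E,W,D)+(1-d)\mult_ED.
$$
So the positive integer $a(E,W,D)$ equals $1$, and $\mult_ED<1/(1-d)$. We reach $E$ by blowing up its successive centres \cite[Lemma 2.45]{KM98}. Any centre other than those in the definition of an echo would give $a(E,W,D)\geq2$.
\end{proof}

\begin{lem}\label{lem-limit}
Let $E_n$ be the $m$-th echoes of pairwise distinct curves $\Gamma_n\subset D$, and let $L$ be a pseudo-effective divisor on $W$. Then $\sigma_{E_n}(L)\geq m\sigma_D(L)$, and $\sigma_{E_n}(L)\to m\sigma_D(L)$.
\end{lem}
\begin{proof}
Put $P=P_\sigma(L)$ and $N=N_\sigma(L)$. By Lemma \ref{lem-sigma}(3), $\sigma_{E_n}(L)=\mult_{E_n}N+\sigma_{E_n}(P)$. The first summand is at least $m\sigma_D(L)$, with equality for $n\gg0$.

Let $A$ be an ample Cartier divisor and $\eta>0$. Choose $0\leq G\equiv P+\eta A$ not containing $D$. The monomial description of $E_n$ gives $\mult_{E_n}G\leq\mult_{\Gamma_n}(G|_D)$. Therefore
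$$
\sum_n\sigma_{E_n}(P+\eta A)\leq(P+\eta A)\cdot D\cdot A.
$$
Letting $\eta\to0$, we see that $\sum_n\sigma_{E_n}(P)$ converges.
\end{proof}

\section{Uniform bounds for threefold MMPs}

\subsection{Klt pairs}\label{sec-klt}

We first recall Shokurov's bound on Cartier indices, together with its proof.

\begin{lem}[{cf.\ \cite[Lemma 4.4.1]{Sho96}}]\label{lem-index}
Fix $0<\eta<1$ and an integer $e$. There is a positive integer $I$ with the following property. Let $(Y,\Delta)$ be a $\Q$-factorial threefold pair whose log discrepancies are at least $\eta$, with at most $e$ exceptional divisors of log discrepancy less than $1+\eta$. Then $IG$ is Cartier for every integral divisor $G$ on $Y$.
\end{lem}
\begin{proof}
We use induction on the number, at most $e$, of exceptional divisors with log discrepancy at most one. If there are none, then $Y$ is terminal. Over a terminal threefold point of index $r$ there are divisors with $a(E,Y,0)=1+j/r$ for each $0<j<r$ (see \cite[Section 4]{Sho96}). Hence $r\leq(e+1)/\eta$. Moreover $rG$ is Cartier at the point by \cite[Corollary 5.2]{Kaw88}.

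Otherwise let $g\colon Y'\to Y$ be the extremal extraction of a divisor $E$ with $a=a(E,Y,\Delta)\leq1$ \cite[Corollary 1.4.3]{BCHM}. The crepant pair $(Y',\Delta')$ has a bound $I'$ by induction. Let $\widetilde E$ be the minimal resolution of the normalisation of $E$. By adjunction, $aE|_{\widetilde E}$ is numerically equivalent over $Y$ to $K_{\widetilde E}$ plus an effective divisor. As $-E$ is $g$-ample, $\widetilde E$ is covered by curves $\Gamma$, contracted by $g$, with $K_{\widetilde E}\cdot\Gamma\geq-3$. For a general one, $v=-I'E\cdot\Gamma$ is a positive integer, at most $3I'/\eta$.

Write $g^*G=G'+xE$, where $G'$ is the transform of $G$. Intersecting with $\Gamma$ gives $vx\in\Z$, so $I'vg^*G$ is Cartier. The contraction theorem, applied to $(Y',\Delta'+tE)$ with $0<t\ll1$, shows that $I'vG$ is Cartier.
\end{proof}

\begin{prop}[{cf.\ \cite{Kaw92,Sho96,HLZ25}}]\label{prop-klt}
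Let $(X,\Delta)$ be a $\Q$-factorial klt threefold pair. There are positive integers $I,\ell$ and a set $\Lambda$, finite in each bounded interval, such that every MMP $X_0\bir\cdots\bir X_k$ on $K_X+\Delta$ satisfies:
\begin{enumerate}
\item $IG$ is Cartier for every integral divisor $G$ on each $X_j$;
\item the log discrepancies of each $(X_j,\Delta_j)$ belong to $\Lambda$;
\item $k\leq\ell$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $0<\eta<1$ below all log discrepancies of $(X,\Delta)$. By Lemma \ref{lem-echo}, only finitely many exceptional divisors over $X$ have log discrepancy less than $1+\eta$. An MMP contracts fewer than $\rho(X)$ further divisors. So (1) follows from Lemma \ref{lem-index}, and (2) from Lemma \ref{lem-discrete}. We prove (3).

\emph{Step 1. Passage to terminal pairs.}
Fix a crepant $\Q$-factorial terminal model $(Y_0,\Theta_0)\to(X,\Delta)$. Suppose that we have constructed such a model $(Y,\Theta)$ of $(X_j,\Delta_j)$, and let $X_j\to Z\leftarrow X_{j+1}$ be the next step. Define $\Theta'\leq\Theta$ by
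$$
\mult_D\Theta'=\max\{0,\,1-a(D,X_{j+1},\Delta_{j+1})\}.
$$
By the negativity lemma, the pull-back of $K_Y+\Theta'$ to a common resolution exceeds that of $K_{X_{j+1}}+\Delta_{j+1}$ by an effective divisor exceptional over $X_{j+1}$. Hence an MMP on $K_Y+\Theta'$ over $Z$ ends with a crepant model of $(X_{j+1},\Delta_{j+1})$. A divisor $D$ which it contracts has $a(D,X_{j+1},\Delta_{j+1})>a(D,Y,\Theta')$, and so has coefficient zero in $\Theta'$. Thus all the pairs in this MMP are terminal.

We obtain a sequence of \emph{moves} between terminal pairs, starting from $(Y_0,\Theta_0)$. A move is a decrease of the boundary, a flip, or the contraction of a divisor with coefficient zero. There are at least $k$ moves, since each original step changes some discrepancy. By (2), all boundary coefficients lie in a fixed finite set $\Phi\subset[0,1)$, which we take to contain $0$. So the number of decreases is bounded. There are fewer than $\rho(Y_0)$ contractions. It remains to count the flips.

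\emph{Step 2. Curves on the boundary.}
Choose $W$ as in Lemma \ref{lem-echo}, dominating $Y_0$. The components of $\Delta_W$ with positive coefficient are the transforms of the components of $\Theta_0$. Call a curve $\Gamma\subset\Supp\Theta_0$ \emph{ordinary} if $W\to Y_0$ is an isomorphism over its generic point. It then lies on a unique component $D(\Gamma)$. There are constants $e,K$ such that each curve has at most $K$ echoes, and all but $e$ of the exceptional divisors over $Y_0$ with log discrepancy less than $2$ are echoes of ordinary curves.

We say that an ordinary curve $\Gamma$ is \emph{hit} by the first flip or contraction whose exceptional locus contains its transform. Its \emph{level} is the coefficient $\beta$ of $D(\Gamma)$ at that moment. Just before that move, and therefore at all later times, its echoes have log discrepancy at least $2-\beta$.

For $\beta\in\Phi$, let $h(\beta)$ and $h^+(\beta)$ be the numbers of ordinary curves hit at level $\geq\beta$ and $>\beta$ respectively. Let $\varphi(\beta)$ be the number of flipped curves, over all flips, along which the boundary has multiplicity at least $\beta$.

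\emph{Step 3. Two inequalities.}
A terminal threefold is smooth at the generic point of a flipped curve $C$. Blowing up $C$ gives a divisor $E_C$ of log discrepancy $2-\mu$, where $\mu<1$ is the multiplicity of the boundary along $C$. The number $\mu$ lies in a fixed finite set, say with $u$ elements. The flip strictly increases the log discrepancy of $E_C$. So a given divisor occurs as $E_C$ at most $u$ times.

Apart from at most $e+\rho(Y_0)$ divisors, $E_C$ is an echo of an ordinary curve. That curve was hit by this flip or earlier, and its level is greater than $\mu$ by Step 2. Hence
\begin{equation}\label{eq-phi}
\varphi(\beta)\leq u\bigl(e+\rho(Y_0)+Kh^+(\beta)\bigr).
\end{equation}

Now let $\beta>0$, and follow the normalisation $D^\nu$ of each component $D$ of $\Theta_0$ for as long as its coefficient is at least $\beta$. Since the pairs are terminal, these components together have fewer than $1/\beta$ branches along any curve. Thus the flips extract at most $\varphi(\beta)/\beta$ curves on the surfaces $D^\nu$. A curve hit at level at least $\beta$ is either contracted on $D^\nu$, or maps onto the image curve of a contracted divisor. The latter happens for at most $1/\beta$ curves per contraction. Counting with $\rho$, we get
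\begin{equation}\label{eq-h}
h(\beta)\leq\sum_{D\subset\Supp\Theta_0}\rho(D^\nu)+\frac{\varphi(\beta)+\rho(Y_0)}{\beta}.
\end{equation}
We have $h^+(\max\Phi)=0$. By descending induction on $\beta\in\Phi$, the inequalities \eqref{eq-phi} and \eqref{eq-h} bound $\varphi(0)$, and hence the number of flips.
\end{proof}

\subsection{A uniform special termination}\label{sec-lc}

For a log smooth pair $(X,B)$, a \emph{stratum} is a component of an intersection of one or more components of $\rd B$. Let $E_V$ be the exceptional divisor of the blow-up of a stratum $V$, with $E_V=V$ if $V$ is a divisor.

\begin{defn}[Prepared g-pairs]\label{defn-prepared}
An lc g-pair $(X,B+M)$ is \emph{prepared} if $(X,B)$ is log smooth, the nef part is the pull-back of the nef divisor $M$ on $X$, the divisor $L=K_X+B+M$ is pseudo-effective, and $\sigma_{E_V}(L)=0$ for every stratum $V$.
\end{defn}

In this subsection we fix a prepared g-pair of dimension $3$ and an ample divisor $H$.

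\begin{defn}\label{defn-adm}
An MMP on $K_X+B$ is \emph{admissible} if there is $\lambda>0$ such that all its steps are $(L+\lambda H)$-negative. For $c\geq1$, it is \emph{$c$-bounded} if every step satisfies
$$
\sum_S|S_j\cdot R_j|\leq c\,|(K_{X_j}+B_j)\cdot R_j|,
$$
where $S$ runs over the components of $\rd B$. A step is a \emph{boundary step} if $\Exc_j$ meets $\rd{B_j}$.
\end{defn}

For a $c$-bounded MMP, $\epsilon=1/(2c)$ and $0\leq G\leq\rd B$, we have
\begin{equation}\label{eq-ratio}
\frac12\leq\frac{(K_{X_j}+B_j-\epsilon G_j)\cdot R_j}{(K_{X_j}+B_j)\cdot R_j}\leq\frac32.
\end{equation}
In particular it is an MMP on $K_X+B-\epsilon G$.

Consider an admissible MMP. If the centre of a divisor $E$ lies in some $\Exc_j$, then by \eqref{eq-F}
\begin{equation}\label{eq-positive}
\sigma_E(L)\geq\sigma_E(L+\lambda H)\geq\mult_EF(L+\lambda H)>0.
\end{equation}
So every step is an isomorphism at the generic point of every stratum $V$, and the transforms $V_j$ are exactly the lc centres of the dlt pair $(X_j,B_j)$. They are normal, and adjunction defines pairs $(V_j,B_{V_j})$. The coefficients of $B_{V_j}$ lie in a set $\mathcal D\subset[0,1]$ which depends only on $B$ and has no accumulation point other than $1$ \cite[Section 4.2]{Fuj07}.

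For a prime divisor $w$ over $V$, put $a_j(w)=a(w,V_j,B_{V_j})$. Take the common resolution $W$ to be an isomorphism at the generic points of the strata. Then $a_{j+1}(w)-a_j(w)=\mult_w(F_j|_{V_W})\geq0$. This is positive exactly when the centre of $w$ lies in $\Exc_j$, and we then say that the step \emph{affects} $w$. An affected $w$ has $a_0(w)>0$, because otherwise its centre would be a stratum.

For a component $S$ of $\rd B$ and $0<\epsilon<1$, we define $a_j^\epsilon(w)$ in the same way from the boundary $B-\epsilon(\rd B-S)$. Thus
$$
a_j^\epsilon(w)=a_j(w)+\epsilon\mult_w\bigl((\rd{B_j}-S_j)|_{S_j}\bigr),
$$
and $a_j^\epsilon(w)\leq1$ if $w$ is a curve on $S_j$. The pair induced on $S$ is klt. Hence the set
$$
\mathcal V_\epsilon=\{w\text{ over a component of }\rd B\mid a_0^\epsilon(w)<1\}
$$
is finite. Along a $c$-bounded MMP with $\epsilon=1/(2c)$, the numbers $a_j^\epsilon(w)$ are non-decreasing, and they increase whenever $w$ is affected.

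\begin{lem}\label{lem-induction}
For each $m\geq0$ there are a number $c_m\geq1$ and a finite set $\mathcal W_m$ such that every admissible MMP with at most $m$ boundary steps satisfies:
\begin{enumerate}
\item it is $c_m$-bounded;
\item for each component $S$ of $\rd B$, every curve on $S_j$ or on $S_{j+1}$ which is affected by $X_j\bir X_{j+1}$ belongs to $\mathcal W_m$.
\end{enumerate}
\end{lem}
\begin{proof}
Steps which are not boundary steps impose no condition, so we take $c_0=1$ and $\mathcal W_0=\emptyset$. Assume the lemma for $m$. We must treat the last step $X_k\bir X_{k+1}$ of an admissible MMP whose initial part $X\bir X_k$ has at most $m$ boundary steps. All bounds below are independent of this MMP.

\emph{Step 1. A fixed model of each component.}
For each $S$, fix a birational morphism $\psi\colon T\to S$ from a smooth surface on which all members of $\mathcal W_m$ over $S$ are curves. Let $\mathcal C$ be the finite set of curves on $T$ which are $\psi$-exceptional or belong to $\mathcal W_m$.

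By (2), every curve on $S_k$ is a curve on $T$. So $T\bir S_k$ is a morphism $\phi$, by Zariski's main theorem. Again by (2), $X\bir X_k$ is an isomorphism at the generic point of $\psi(w)$ for each curve $w\notin\mathcal C$. Thus $\phi$ contracts only members of $\mathcal C$, and there are finitely many possibilities for $\phi$.

We may assume that $S_W$ dominates $T$. For a divisor $G$ on $X$, let $F_T(G)$ be the push-down to $T$ of $F(G)|_{S_W}$, with $F(G)$ as in \eqref{eq-F}. It is supported on $\mathcal C$, and
\begin{equation}\label{eq-T}
\phi^*(G_k|_{S_k})\equiv\psi^*(G|_S)-F_T(G).
\end{equation}
The coefficient of $w\in\mathcal C$ in $F_T(K_X+B)$ is $a_k(w)-a_0(w)$. It lies between $0$ and $a(w,S_k,0)$, so it is bounded. For each component $S'$ of $\rd B$, including $S$, condition (1) and \eqref{eq-F} give
$$
-c_mF_T(K_X+B)\leq F_T(S')\leq c_mF_T(K_X+B).
$$
Therefore the classes $\phi^*(S'_k|_{S_k})$ lie in a bounded subset of $N^1(T)_\R$.

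\emph{Step 2. There are finitely many possibilities for a curve $\Gamma\subset S_k$ in $R_k$.}
For $w\in\mathcal C$, let $n_w$ be the supremum of $\mult_wF_T(L+\lambda H)$. It is taken over all $\lambda>0$ and all MMPs on $K_X+B$ with at most $m$ boundary steps whose steps are $(L+\lambda H)$-negative. We claim that the $n_w$ are finite and that
$$
Q=\psi^*(L|_S)-\sum_{w\in\mathcal C}n_ww
$$
is pseudo-effective.

For each $w$ choose one such MMP, with parameter $\lambda_w$, and let $x_w$ be the resulting multiplicity. Let $0<\lambda<\min_w\lambda_w$. Since $\sigma_S(L)=0$, there is $0\leq G\equiv L+\lambda H$ not containing $S$. Choose $0\leq H_w\equiv(\lambda_w-\lambda)H$ not containing the centre of $w$. On the resolution for the chosen MMP, $q_0^*(G+H_w)\geq F(L+\lambda_wH)$. Restricting to $S_W$, we get $\mult_w\psi^*(G|_S)\geq x_w$. Hence $\psi^*((L+\lambda H)|_S)-\sum x_ww$ is pseudo-effective. Let $\lambda\to0$. Intersecting with an ample divisor bounds the non-negative numbers $x_w$, and letting $x_w\to n_w$ proves the claim.

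Now let $\Gamma_T\subset T$ be the transform of $\Gamma$, and suppose that $\Gamma_T\notin\mathcal C$. With $\lambda$ as in Definition \ref{defn-adm} for the given MMP, \eqref{eq-T} yields
$$
Q\cdot\Gamma_T\leq\bigl(\psi^*((L+\lambda H)|_S)-F_T(L+\lambda H)\bigr)\cdot\Gamma_T=(L_k+\lambda H_k)\cdot\Gamma<0.
$$
A pseudo-effective class on a surface is negative on only finitely many curves. So $\Gamma_T$ belongs to a fixed finite set in every case.

\emph{Step 3. Proof of \emph{(1)}.}
Let $\Gamma$ be a minimal curve in $R_k$. The initial part is an MMP for the fixed klt pair $(X,B-\frac1{2c_m}\rd B)$. So Proposition \ref{prop-klt}(1) bounds the Cartier indices on $X_k$, and Lemma \ref{lem-discrete}(2) gives a fixed $\delta>0$ with $(K_{X_k}+B_k)\cdot\Gamma\leq-\delta$.

For each $S$, applying \eqref{eq-length} to $B_k-S_k$ gives $S_k\cdot\Gamma\leq6$. If $S_k\cdot\Gamma<0$, then $\Gamma\subset S_k$, and $S_k\cdot\Gamma=\phi^*(S_k|_{S_k})\cdot\Gamma_T$ is bounded by Steps 1 and 2. This provides $c_{m+1}\geq c_m$.

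\emph{Step 4. Proof of \emph{(2)}.}
Put $\epsilon=1/(2c_{m+1})$. If $w$ is a curve on $S_{k+1}$ affected by the last step, then $a_0^\epsilon(w)<a_{k+1}^\epsilon(w)\leq1$, so $w\in\mathcal V_\epsilon$. A curve on $S_k$ which is not a curve on $S_{k+1}$ lies in $R_k$. So we obtain $\mathcal W_{m+1}$ by adding to $\mathcal W_m$ the set $\mathcal V_\epsilon$ and the finite sets of Step 2.
\end{proof}

\begin{lem}\label{lem-boundary-steps}
The number of boundary steps in an admissible MMP is bounded.
\end{lem}
\begin{proof}
Call a step \emph{deep} if its exceptional locus meets the transform of a one-dimensional stratum $V$. All the $V_j$ are isomorphic to $V$. A deep step lowers the coefficient of $B_{V_j}$ at a point whose coefficient in $B_V$ lies strictly between $0$ and $1$. As $\mathcal D$ is finite below any number less than $1$, the number of deep steps is at most a constant $n$.

We claim that there is a function $g$ with the following property. If $X\bir X_p$ has at most $m$ boundary steps and $X_p\bir X_k$ has no deep steps, then $X_p\bir X_k$ has at most $g(m)$ boundary steps. The lemma follows by iterating $m\mapsto m+g(m)+1$, starting from $0$, a total of $n+1$ times.

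To prove the claim, fix $S$ and consider the steps with $p\leq j<k$ whose exceptional locus meets $S_j$. Each of them affects a curve on $S_j$ or on $S_{j+1}$. Indeed, a contracted divisor meets $S_j$ along a curve, since $X_j$ is $\Q$-factorial. For a flip, either $S_j$ contains a flipping curve, or $S_j\cdot R_j>0$ and $S_{j+1}$ contains the flipped curves.

We first count the pairs $(j,w)$ in which $w$ is a curve on $S_{j+1}$ affected by the $j$-th step. The centre of $w$ on $X_j$ is disjoint from the one-dimensional strata, and $X_p\bir X_j$ is an isomorphism near these strata. So the centre of $w$ on $S_p$ is not contained in $\rd{B_p}-S_p$. With $\epsilon=1/(2c_m)$, Lemma \ref{lem-induction}(1) gives
$$
a_0^\epsilon(w)\leq a_p^\epsilon(w)=a_p(w)<a_{j+1}(w)\leq1.
$$
Hence $w\in\mathcal V_\epsilon$. For a fixed $w$, the numbers $1-a_{j+1}(w)$ are distinct elements of $\mathcal D$ below $1-a_0(w)<1$. So the number of pairs is at most some $g_0(m)$.

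Every remaining step contracts a curve of $S_j$. At most $g_0(m)$ curves are extracted in total, and $\rho(S_p)\leq\rho(S)+|\mathcal W_m|$ by Lemma \ref{lem-induction}(2). So there are at most $\rho(S)+|\mathcal W_m|+g_0(m)$ remaining steps. Summing over $S$ proves the claim.
\end{proof}

\begin{thm}[Uniform special termination]\label{thm-uniform}
There is $c\geq1$ such that every admissible MMP is $c$-bounded. In particular, it is an MMP for the klt pair $(X,\Delta)$, where $\Delta=B-\frac1{2c}\rd B$. The lengths of admissible MMPs and the Cartier indices of integral divisors on their models are bounded.
\end{thm}
\begin{proof}
Apply Lemma \ref{lem-induction} with $m$ equal to the bound of Lemma \ref{lem-boundary-steps}. The other assertions follow from \eqref{eq-ratio} and Proposition \ref{prop-klt}.
\end{proof}

\section{Zariski decompositions and their applications}

\subsection{Integrating discrepancies}

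We keep the notation of Section \ref{sec-lc}. For $0\leq s\leq1$, $\lambda\geq0$ and a prime divisor $E$ over $X$, put
$$
f_E(s,\lambda)=\sigma_E\bigl(s(K_X+B)+M+\lambda H\bigr),\qquad f_E(s)=f_E(s,0).
$$
The class in brackets is $sL+(1-s)M+\lambda H$. It is pseudo-effective, and it is big for $\lambda>0$. The function $f_E$ is convex and continuous on $[0,1]$, with $f_E(0)=0$ and $f_E(1)=\sigma_E(L)$.

\begin{lem}\label{lem-scaling}
For each $\lambda>0$ there are an admissible MMP $X_0\bir\cdots\bir X_k$ and numbers $0=s_0<s_1\leq\cdots\leq s_k<s_{k+1}=1$ such that, for every $E$, the function $f_E(\cdot,\lambda)$ is affine on $[s_j,s_{j+1}]$ with slope
$$
e_j(E)=a(E,X_j,B_j)-a(E,X,B).
$$
\end{lem}
\begin{proof}
The divisor $A=M+\lambda H$ is ample, so $B+A$ is $\R$-linearly equivalent to a big klt boundary. By \cite[Corollary 1.4.2]{BCHM}, an MMP on the big divisor $K_X+B+A$ with scaling of a large multiple of $A$ ends with a minimal model $X_k$. The step $X_{j-1}\bir X_j$ is trivial for $K_X+B+t_jA$, where $t_1\geq\cdots\geq t_k>1$. So it is $A$-positive and $(K_X+B)$-negative, and the MMP is admissible.

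Put $s_j=1/t_j$. For $s\in[s_j,s_{j+1}]$, the divisor $G=s(K_X+B)+A$ is non-positive on the first $j$ rays, and $G_j$ is nef. By \eqref{eq-F} and Lemma \ref{lem-sigma}(2), $\sigma_E(G)=\mult_E(q_0^*G-q_j^*G_j)$. This is affine in $s$ with slope $e_j(E)$.
\end{proof}

We fix such an MMP for every $\lambda>0$, and call $s_1,\ldots,s_k$ the \emph{break points of $\lambda$}.

\begin{prop}\label{prop-regular}
For all $s\in(0,1)$ outside a countable set, there are an open interval $J\ni s$ and $\lambda_0>0$ such that no $\lambda\in(0,\lambda_0)$ has a break point in $J$.
\end{prop}
\begin{proof}
Let $\Delta$ be as in Theorem \ref{thm-uniform}. Take $\Lambda$ as in Proposition \ref{prop-klt} and $W$ as in Lemma \ref{lem-echo}, both for $(X,\Delta)$.

To each step $X_j\bir X_{j+1}$ of an admissible MMP we attach a divisor $E$, its \emph{witness}, with
$$
a(E,X_j,\Delta_j)<a(E,X_{j+1},\Delta_{j+1})\leq2.
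$$
For a divisorial contraction, take the contracted divisor. For a flip, take a divisor computing the minimal log discrepancy at the generic point of a flipped curve; this point has codimension two, so the value is at most $2$. Both numbers belong to the finite set $\Lambda\cap[0,2]$. By \eqref{eq-F} and \eqref{eq-ratio}, there is a fixed $\delta>0$ such that
\begin{equation}\label{eq-jump}
a(E,X_{j+1},B_{j+1})-a(E,X_j,B_j)\geq\delta.
\end{equation}
A witness which is a divisor on $X$ is a component of $N_\sigma(L)$, by \eqref{eq-positive}. Hence, by Lemma \ref{lem-echo}, all but finitely many witnesses are echoes. A step is determined by a rational ray, so there are only countably many MMPs starting from $X$, and countably many witnesses.

Let $s$ be a point at which $f_E$ is differentiable for every witness $E$ and every component $E$ of $\Delta_W$. By convexity, this excludes only countably many points. Suppose that the conclusion fails at $s$. Then there are $\lambda_n\to0$ and break points $x_n$ of $\lambda_n$ with $x_n\to s$. Let $E_n$ be the witness of a step corresponding to $x_n$, and put $g_n=f_{E_n}(\cdot,\lambda_n)$. By Lemma \ref{lem-scaling} and \eqref{eq-jump}, the right derivative of $g_n$ at $x_n$ exceeds the left derivative by at least $\delta$.

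After passing to a subsequence, one of two cases holds. In the first, $E_n=E$ is constant, and $g_n\to f_E$ pointwise. In the second, the $E_n$ are the $m$-th echoes of pairwise distinct curves on one component $D$ of $\Delta_W$, with $m$ fixed. Then Lemma \ref{lem-limit} gives, for every $x\in[0,1]$,
$$
mf_D(x,\lambda_n)\leq g_n(x)\leq f_{E_n}(x),
$$
and both outer terms tend to $mf_D(x)$.

In either case the convex functions $g_n$ converge pointwise to a function $g$ which is differentiable at $s$. By \cite[Theorem 24.5]{Roc70}, both one-sided derivatives of $g_n$ at $x_n$ tend to $g'(s)$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm-prepared}
Let $(X,B+M)$ be a prepared g-pair of dimension $3$. There are an MMP $X_0\bir\cdots\bir X_k$ on $K_X+B$ and numbers $c_j\geq0$ with sum $1$ such that
\begin{equation}\label{eq-final}
\sigma_E(K_X+B+M)=\sum_{j=0}^kc_j\bigl(a(E,X_j,B_j)-a(E,X,B)\bigr)
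\end{equation}
for every $E$ over $X$. In particular, $K_X+B+M$ is decomposable. On a common resolution $q_j\colon W\to X_j$, its positive part is the nef divisor $q_0^*M+\sum c_jq_j^*(K_{X_j}+B_j)$.
\end{thm}
\begin{proof}
Let $U\subset(0,1)$ be the set of points satisfying the conclusion of Proposition \ref{prop-regular}. It is open and has countable complement. Fix $s\in U$, take $J$ and $\lambda_0$ as there, and choose $x<y$ in $J$.

For $0<\lambda<\lambda_0$, the function $f_E(\cdot,\lambda)$ is affine on $J$, with slope
$$
\frac{f_E(y,\lambda)-f_E(x,\lambda)}{y-x}.
$$
This is a continuous function of $\lambda$. By Lemma \ref{lem-scaling} it is a difference of log discrepancies on $\Q$-factorial models, so it lies in the $\Q$-span of $1$ and the coefficients of $B$. That span is countable. Hence the slope is a number $e^s(E)$ independent of $\lambda$. Note that $J$ and $\lambda_0$ do not depend on $E$. Letting $\lambda\to0$, we find that $f_E$ has slope $e^s(E)$ on $J$.

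We regard $e^s$ as a function of $E$. It is locally constant in $s\in U$. Given finitely many points of $U$, we can choose one $\lambda$ which is small enough for all of them. The corresponding functions $e^s$ are then among the functions $e_0,\ldots,e_k$ of Lemma \ref{lem-scaling} for that $\lambda$. By Theorem \ref{thm-uniform}, $k$ is bounded independently of $\lambda$. So only finitely many distinct functions $e^s$ occur on $U$, and all of them occur among the $e_j$ of a single MMP.

The functions $e_0,\ldots,e_k$ of this MMP are distinct. Let $c_j$ be the Lebesgue measure of the open set $\{s\in U\mid e^s=e_j\}$. Then $\sum c_j=1$. Since $f_E$ is convex and continuous,
$$
\sigma_E(L)=f_E(1)-f_E(0)=\int_Ue^s(E)\,ds=\sum_jc_je_j(E).
$$
This proves \eqref{eq-final}. Its right-hand side is $\mult_EN$, where
$$
N=q_0^*(K_X+B)-\sum_jc_jq_j^*(K_{X_j}+B_j).
$$
So $L$ is decomposable, with nef positive part $q_0^*L-N$.
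\end{proof}

\subsection{Arbitrary lc g-pairs}

\begin{thm}\label{thm-main}
Let $(X,B+M)$ be an lc g-pair of dimension $3$ with $L=K_X+B+M$ pseudo-effective. Then $L$ is decomposable. In particular, $P_\sigma(\pi^*L)$ is nef for some resolution $\pi\colon W\to X$.
\end{thm}
\begin{proof}
Take a log resolution to which the nef part descends, and discard the negative part of the crepant boundary. This adds an effective exceptional divisor to the pull-back of $L$. By Lemma \ref{lem-sigma}(2), we may therefore assume that $(X,B)$ is log smooth and that $M$ is nef on $X$.

We use induction on the number of strata. If the g-pair is prepared, apply Theorem \ref{thm-prepared}. Otherwise there is a stratum $V$ with $\sigma_{E_V}(L)>0$. Let $g\colon X'\to X$ be its blow-up, which is the identity if $V$ is a divisor. The crepant pair $(X',B')$ is log smooth, and $E_V$ has coefficient one in $B'$. Choose $0<\eta\leq\min\{1,\sigma_{E_V}(L)\}$. By Lemma \ref{lem-sigma}(3),
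$$
g^*L-\eta E_V=K_{X'}+(B'-\eta E_V)+g^*M
$$
is pseudo-effective, and it is decomposable if and only if $L$ is. The strata of $(X',B'-\eta E_V)$ are the transforms of those strata of $(X,B)$ which are not contained in $V$. There are fewer of them, so the induction applies.
\end{proof}

The proof of Theorem \ref{thm-prepared} shows that the functions $f_E$ of a prepared g-pair are piecewise linear with finitely many pieces. The next example shows that this depends on the condition along the strata.

\begin{exa}[An unprepared g-pair]\label{exa}
There is a smooth rational surface $T$ with an irreducible curve $C\sim-K_T$, $C^2=-1$, and a nef divisor $Q\not\equiv0$ such that $Q^2=0$ and $C$ is the only $Q$-trivial curve. It comes from \cite{CD20}; see \cite[Example 4.8]{Hu25}. We use a projective bundle over $T$, as in \cite[Section 4.2]{Hu25}. Choose a very ample $A$ with $K_T+A$ ample, and let $\pi\colon X=\PP_T(\mathcal O\oplus\mathcal O(A))\to T$, with tautological class $\xi$ and negative section $S\sim\xi-\pi^*A$. Put $B=S$ and $M=2\xi+\pi^*Q$. Then
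$$
s(K_X+B)+M\equiv(2-s)\xi+\pi^*(Q-sC)
$$
is big for $0\leq s\leq1$. Decomposing sections according to their order along $S$ gives
$$
f_S(s)=\min\{m\geq0\mid Q-sC+mA\text{ is pseudo-effective}\}.
$$

Let $s>0$. If $Q-sC$ were pseudo-effective, then both parts of its Zariski decomposition would be orthogonal to $Q$. By the Hodge index theorem, $Q-sC\equiv\alpha Q+\beta C$ with $\beta\geq0$. Squaring $(1-\alpha)Q\equiv(\beta+s)C$ gives a contradiction. So $f_S(s)>0$.

On the other hand, $(Q-sC+mA)^2\geq-s^2+2mA\cdot(Q-sC)$. This shows that $f_S(s)=O(s^2)$ as $s\to0$. Hence $f_S$ is not linear on any interval $[0,s]$.
\end{exa}

\subsection{Applications}

The \emph{non-nef locus} of a pseudo-effective divisor $L$ is the union of the centres of all $E$ with $\sigma_E(L)>0$. On a smooth variety it equals the diminished base locus \cite{ELMNP}.

\begin{cor}\label{cor-closed}
Let $(X,B+M)$ be an lc g-pair of dimension $3$ with $K_X+B+M$ pseudo-effective. Then the non-nef locus of $K_X+B+M$ is a proper Zariski closed subset of $X$.
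\end{cor}
\begin{proof}
With $\pi$ and $N$ as in the definition of decomposability, this locus is $\pi(\Supp N)$.
\end{proof}

\begin{cor}\label{cor-mm}
Let $(X,B+M)$ be an lc g-pair of dimension $3$ with $K_X+B+M$ pseudo-effective. If one of $K_X+B+M$ and $M$ is numerically equivalent to an effective divisor, then $(X,B+M)$ has a minimal model. This applies in particular when $K_X+B+M$ is big.
\end{cor}
\begin{proof}
In \cite[Theorem 1.6]{Hu25} this is proved under the additional hypothesis that $P_\sigma(\pi^*(K_X+B+M))$ is nef for some resolution $\pi$. That hypothesis holds by Theorem \ref{thm-main}.
\end{proof}

\begin{thebibliography}{ELMNP06}

\bibitem[AHK07]{AHK07} V.~Alexeev, C.~Hacon, Y.~Kawamata, \emph{Termination of (many) 4-dimensional log flips}, Invent. Math. \textbf{168} (2007), 433--448.

\bibitem[Bir12]{Bir12} C.~Birkar, \emph{On existence of log minimal models and weak Zariski decompositions}, Math. Ann. \textbf{354} (2012), 787--799.

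\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BH14]{BH14} C.~Birkar, Z.~Hu, \emph{Polarized pairs, log minimal models, and Zariski decompositions}, Nagoya Math. J. \textbf{215} (2014), 203--224.

\bibitem[BZ16]{BZ16} C.~Birkar, D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

\bibitem[CD20]{CD20} S.~Cantat, C.~Dupont, \emph{Automorphisms of surfaces: Kummer rigidity and measure of maximal entropy}, J. Eur. Math. Soc. \textbf{22} (2020), 1289--1351.

\bibitem[CT23]{CT23} G.~Chen, N.~Tsakanikas, \emph{On the termination of flips for log canonical generalized pairs}, Acta Math. Sin. (Engl. Ser.) \textbf{39} (2023), 967--994.

\bibitem[DHY23]{DHY} O.~Das, C.~Hacon, J.~I.~Y\'a\~nez, \emph{MMP for generalized pairs on K\"ahler 3-folds}, arXiv:2305.00524.

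\bibitem[ELMNP06]{ELMNP} L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, M.~Nakamaye, M.~Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem[Fuj07]{Fuj07} O.~Fujino, \emph{Special termination and reduction to pl flips}, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007, 63--75.

\bibitem[HX26]{HX26} C.~Hacon, L.~Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.

\bibitem[HLi22]{HLi22} J.~Han, Z.~Li, \emph{Weak Zariski decompositions and log terminal models for generalized pairs}, Math. Z. \textbf{302} (2022), 707--741.

\bibitem[HLS19]{HLS} J.~Han, J.~Liu, V.~V.~Shokurov, \emph{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.

\bibitem[HLZ25]{HLZ25} J.~Han, J.~Liu, Z.~Zhuang, \emph{Effective termination of general type MMPs in dimension at most five}, preprint, 2025.

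\bibitem[HLiu20]{HLiu20} J.~Han, W.~Liu, \emph{On numerical nonvanishing for generalized log canonical pairs}, Doc. Math. \textbf{25} (2020), 93--123.

\bibitem[Hu25]{Hu25} Z.~Hu, \emph{$P$-trivial MMP, Zariski decompositions and minimal models for generalised pairs}, arXiv:2501.07551, version of 15 November 2026.

\bibitem[Kaw88]{Kaw88} Y.~Kawamata, \emph{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988), 93--163.

\bibitem[Kaw91]{Kaw91} Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[Kaw92]{Kaw92} Y.~Kawamata, \emph{Termination of log flips for algebraic 3-folds}, Internat. J. Math. \textbf{3} (1992), 653--659.

\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

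\bibitem[Les14]{Les14} J.~Lesieutre, \emph{The diminished base locus is not always closed}, Compos. Math. \textbf{150} (2014), 1729--1741.

\bibitem[Nak04]{Nak04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, 2004.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Minimal models and Mori fibre spaces for generalized log canonical $\Q$-pairs}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem[Roc70]{Roc70} R.~T.~Rockafellar, \emph{Convex analysis}, Princeton Univ. Press, 1970.

\bibitem[Sho96]{Sho96} V.~V.~Shokurov, \emph{3-fold log models}, J. Math. Sci. \textbf{81} (1996), 2667--2699.

\bibitem[TX23]{TX} N.~Tsakanikas, L.~Xie, \emph{Remarks on the existence of minimal models of log canonical generalized pairs}, arXiv:2301.09186.

\end{thebibliography}
\end{document}
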